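\documentclass[12pt,centertags,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Main Assumption (MA)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\dd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\vep}{\varepsilon}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}

\title[Periodic points via random pseudo-orbits]
{Saddle periodic points of H\'enon-like maps via random pseudo-orbits}
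\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Zhou showed that if the main dynamical degree of a H\'enon-like map
dominates the other ones, then its equilibrium measure is the limit
distribution of its saddle periodic points. We give a short proof, based on
Stokes' formula, circular means of subharmonic functions and the contraction
principle. It needs neither densities of currents nor smooth ergodic theory,
and it gives an exponential speed of convergence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bedford, Lyubich and Smillie \cite{BLS93} proved that the saddle periodic points
of a H\'enon map of $\C^2$ are asymptotically distributed according to its
measure of maximal entropy. Their argument combines pluripotential theory with
Pesin theory. Dinh and Sibony \cite{DS16} obtained the same statement for regular
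polynomial automorphisms of $\C^k$, using their theory of densities of currents.

H\'enon-like maps are the semi-local, possibly transcendental, counterparts of
these automorphisms. They go back to Hubbard and Oberste-Vorth \cite{HO95}, and
their periodic points were studied in dimension two by Dujardin \cite{Duj04}. In
higher dimension, the equilibrium measure was constructed by Dinh--Sibony
\cite{DS06} and investigated further by Dinh--Nguyen--Sibony \cite{DNS08}. The
distribution of periodic points was then determined by Luo and Zhou \cite{LZ25}.
The purpose of this paper is to give an elementary proof of their theorem.

Here is the setting; precise definitions are in Section \ref{sec:HL}. Consider
bounded convex domains $M\subset\C^p$ and $N\subset\C^{k-p}$, where
$1\le p\le k-1$. A H\'enon-like map $f$ on $D=M\times N$ sends a vertical open
subset of $D$ biholomorphically onto a horizontal one. Its action on positive
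closed currents defines dynamical degrees $d_0^+,\dots,d_p^+$ and
$d_0^-,\dots,d_{k-p}^-$. We write $d=d_p^+=d_{k-p}^-$ for the main one and $\mu$
for the equilibrium measure. The hypothesis is that of \cite{LZ25}.

\begin{assumption}
$d>\max(d_{p-1}^+,d_{k-p-1}^-)$.
\end{assumption}

Denote by $P_n$ the set of fixed points of $f^n$, and by $SP_n$ the set of those
at which the differential of $f^n$ has $p$ eigenvalues of modulus $>1$ and $k-p$
eigenvalues of modulus $<1$.

\begin{theorem}[Luo--Zhou]\label{thm:main}
Suppose that the H\'enon-like map $f$ satisfies {\rm (MA)}. Then, for any sets
$Q_n$ with $SP_n\subset Q_n\subset P_n$,
\[
   d^{-n}\sum_{z\in Q_n}\delta_z\longrightarrow\mu
   \qquad\text{as } n\to\infty.
\]
\end{theorem}

A few more lines give the speed of convergence.

\begin{theorem}\label{thm:speed}
In the same situation, there are constants $C,c>0$ such that, for every $n\geq1$
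and every smooth function $\varphi$ on $D$,
\[
   \Big|d^{-n}\sum_{z\in Q_n}\varphi(z)-\lp\mu,\varphi\rp\Big|
   \le Ce^{-cn}\|\varphi\|_{\mathcal C^2(D)}.
\]
\end{theorem}

De Th\'elin, Dinh and Kaufmann obtained an exponential speed for endomorphisms of
projective spaces \cite{dTDK24} and, through a quantitative form of Pesin theory,
for H\'enon maps of $\C^2$ \cite{dTDK26}. To our knowledge, Theorem
\ref{thm:speed} is new for general H\'enon-like maps.

Let us describe the proof. The orbits of period $n$ are the zeros of the map
\[
   G(x)=\big(f(x_{i-1})-x_i\big)_{i\in\Z/n\Z},
\]
which is a ramified covering of degree $d^n$ over a neighbourhood of $0$. The
main difficulty is that many of these zeros could be multiple. We solve instead
$G(x)=a$ for a random error $a=(a_i)$, chosen in two ways.

In the first, $a_0$ has a fixed size and the other errors vanish. The solutions
are then pieces of true orbits, closed by one jump. Their law $\lambda_n$ is
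controlled by volume estimates on the graph of $f^n$. These show that, far from
the jump, a typical solution is distributed according to $\mu$ and is hyperbolic.
In the second, all the errors are independent and of size $r=e^{-n^2}$. The law
$\nu_n$ of the solutions is now invariant under the cyclic shift of the indices.

To compare the two, let $I(s,t)$ be the mean of a plurisubharmonic (psh) function
of $x$ when $a_0$ has size $s$ and the other errors have size $t$. By
subharmonicity,
\begin{equation}\label{eq:sandwich}
   I(r,0)\le I(r,r)\le I(1,r).
\end{equation}
If the function only involves indices far from $0$, both ends are close to
$I(1,0)$: the left one by convexity in $\log s$, and the right one because $r$ is
so small. Thus $\nu_n$ behaves like $\lambda_n$ far from the index $0$. But for
$\nu_n$ no index is special. A typical pseudo-orbit is therefore hyperbolic all
the way around the cycle, and Newton's method corrects it to a saddle orbit.

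This symmetry argument replaces the analysis of the tangencies between the graph
of $f^n$ and the diagonal. In \cite{LZ25}, which follows the plan of \cite{DS16},
that analysis requires woven and tame currents on Grassmannian bundles,
super-potentials, densities and Pesin theory. For maps of compact K\"ahler
manifolds, Luo and Zhou have since found another route \cite{LZ26a,LZ26b}. It
starts from the hyperbolicity and the maximal entropy of $\mu$, and obtains
periodic points from the coding of non-uniformly hyperbolic systems by countable
Markov shifts, initiated by Sarig \cite{Sar13}, and from Buzzi's injective codings
\cite{Buz20}. We use none of these theories, and no ergodic property of $\mu$.
Only two dynamical results are quoted, both of which are also preliminaries in
\cite{LZ25}: the construction of $\mu$ and the monotonicity of the dynamical
degrees.

Several ingredients have earlier sources. Counting periodic points by the covering
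$f^n-\id$, and detecting saddles by the mixed volumes of the graph, are ideas
found in \cite[Section 6.2]{LZ25} and, for the latter, in \cite{DS16}.
Integrations by parts against the smaller degrees and subharmonic dependence on
parameters are standard tools of \cite{DS06,DNS08}. The three-term inequality by
which we express hyperbolicity is in the spirit of Ma\~n\'e \cite{Man77} and
Lewowicz \cite{Lew80}. The last step follows the usual proof of the Anosov closing
lemma \cite[Section 6.4]{KH95}.

Section \ref{sec:HL} contains the volume estimates and the study of $\lambda_n$.
We compare $\nu_n$ with $\lambda_n$ in Section \ref{sec:random} and prove that
typical pseudo-orbits are hyperbolic in Section \ref{sec:hyp}. Both theorems are
deduced in Section \ref{sec:main}.

\section{H\'enon-like maps}\label{sec:HL}

After fixing the notation, we draw from (MA) two volume estimates. They imply that
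the middle of a long orbit hardly depends on the conditions imposed at its ends.

\subsection{Definitions and known results}

We write $z=(z_M,z_N)\in\C^p\times\C^{k-p}$. A subset of $D$ is \emph{vertical} if
its projection to $M$ is relatively compact in $M$, and \emph{horizontal} if its
projection to $N$ is relatively compact in $N$. The same words apply to currents
through their supports. Let $\omega=\ddc|z|^2$. The mass on a set $E$ of a positive
current $T$ of bi-dimension $(s,s)$ is $\|T\|_E=\int_E T\wedge\omega^s$.

\begin{definition}
A \emph{H\'enon-like map} on $D$ is a biholomorphic map $f:D_v\to D_h$, from a
vertical open set onto a horizontal open set, whose graph is closed in $D\times D$.
\end{definition}

This is a reformulation of \cite[Definition 2.1]{LZ25}. With the roles of $M$ and
$N$ exchanged, $f^{-1}$ is H\'enon-like too. Fix convex domains
$M''\Subset M'\Subset M$ and $N''\Subset N'\Subset N$ with
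\[
   D_v\subset M''\times N,\qquad D_h\subset M\times N''.
\]
Put $D'=M'\times N'$ and $D''=M''\times N''$. After a translation, $0\in D''$. Let
$U_n$ be the domain of $f^n$, with $U_0=D$, and set
\[
   V_n=\{z\in U_n:\ z\in D',\ f^n(z)\in D'\},\qquad \omega_n=(f^n)^*\omega .
\]
If $z\in U_n$ and $0<i<n$, then $f^i(z)\in D_v\cap D_h\subset D''$. Hence
$f^i(V_n)\subset V_j$ whenever $i+j\le n$. Since the graph of $f$ is closed, we also
get $V_n\Subset U_n$. In particular, all derivatives of $f$ are bounded on $V_1$,
and we can fix $L\ge1$ with $\|(\dd f_z)^{\pm1}\|\le L$ for $z\in V_1$.

Let $T$ be a positive closed horizontal current on $D$. The set
$f(D_v\cap\supp T)$ is closed in $D$, again because the graph is closed. So $f_*T$,
extended by zero, is a positive closed current on $D$ supported in $D_h$. It is
smooth if $T$ is.

\begin{definition}\label{def:degrees}
For $0\le s\le p$, the \emph{dynamical degree} $d_s^+$ is
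\[
   d_s^+=\limsup_{n\to\infty}\Big(\sup_T\|(f^n)_*T\|_{D'}\Big)^{1/n},
\]
the supremum being over positive closed horizontal currents of bi-dimension $(s,s)$
with $\|T\|_{D'}=1$. For $0\le s\le k-p$, we put $d_s^-=d_s^+(f^{-1})$.
\end{definition}

Call a smooth positive closed vertical $(p,p)$-form \emph{normalized} if it has
integral $1$ on the slices $M\times\{z_N\}$. Normalized horizontal
$(k-p,k-p)$-forms are defined symmetrically. Here are the two results that we quote.

\begin{theorem}[{\cite[Theorem 1.1]{BDR24}}]\label{thm:BDR}
We have $d_0^+\le\dots\le d_p^+=d$ and $d_0^-\le\dots\le d_{k-p}^-=d$.
\end{theorem}

\begin{theorem}[{\cite{DS06}, in particular Theorem 7.1}]\label{thm:DS}
Let $R$ and $S$ be normalized forms, vertical and horizontal respectively. Then
$d^{-1}f^*R$ and $d^{-1}f_*S$ are normalized, $R\wedge S$ is a probability measure,
and $d^{-2j}(f^j)^*R\wedge(f^j)_*S$ converges to a measure $\mu$ which does not
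depend on $R$ and $S$. This is the equilibrium measure of $f$.
\end{theorem}

From now on (MA) is assumed. By Theorem \ref{thm:BDR}, there is $0<\theta<1$ such
that $d_s^+<\theta d$ for $s<p$ and $d_s^-<\theta d$ for $s<k-p$. Fix $0<\vep<1/10$
so small that
\begin{equation}\label{eq:eps}
   L^{2k\vep}\theta^{1/3}<1 .
\end{equation}
To each large integer $n$ we attach the numbers
\[
   q=\lfloor n/2\rfloor,\qquad \ell=\lfloor\vep n\rfloor,\qquad
   m=q-\ell\ge n/3,\qquad r=e^{-n^2}.
\]
A quantity is \emph{exponentially small} if it is $O(e^{-cn})$ for some $c>0$. The
bounds implicit in this term and in the symbols $\lesssim$, $O$, $o$ depend only on
$f$ and on data fixed independently of $n$. In particular, they are uniform in the
test functions.

\subsection{Volume estimates}

Let $T$ be a positive closed current of bi-dimension $(s,s)$ supported in $D_h$. The
part of its support which is sent into $D'$ lies in $D''\cap V_1$, so
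$\|f_*T\|_{D'}\le L^{2s}\|T\|_{D''}$. Definition \ref{def:degrees}, applied to
$f_*T$, then gives for $j\ge1$
\begin{equation}\label{eq:growth}
   \|(f^j)_*T\|_{D'}\lesssim
   \begin{cases}
      e^{o(j)}d^j\,\|T\|_{D''}&\text{if } s=p,\\
      (\theta d)^j\,\|T\|_{D''}&\text{if } s<p.
   \end{cases}
\end{equation}

\begin{lemma}\label{lem:volume}
{\rm (1)} The integral $\int_{V_n}\omega_0^{k-s}\wedge\omega_n^s$ is at most
$e^{o(n)}d^n$ if $s=p$, and is $O(\theta^nd^n)$ if $s\ne p$.

{\rm (2)} Let $1\le j\le n/2$ and let $\varphi$ be a smooth psh function on
$U_{n-2j}$ with $|\varphi|\le1$ on $V_{n-2j}$. Then, uniformly in $j$,
\[
   \int_{V_n}\ddc(\varphi\circ f^j)\wedge(\omega_0+\omega_n)^{k-1}
   \le e^{o(n)}\theta^jd^n .
\]
\end{lemma}

\begin{proof}
We first dominate the powers of $\omega$ by horizontal forms, as in
\cite{DS06,BDR24}. Take a smooth non-negative form of top degree with compact support
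in $N$ which does not vanish on $\overline{N'}$. Average its pull-backs by the
projections $z\mapsto z_N+Ez_M$, where $E$ runs over a small ball of matrices centred
at $0$. This gives a smooth positive closed horizontal $(k-p,k-p)$-form $\alpha$.
Almost all of these projections are injective on any given $(k-p)$-plane. By
compactness, after multiplying $\alpha$ by a constant, we have $\alpha\ge\omega^{k-p}$
on every complex $(k-p)$-plane at every point of $D'$. Such an inequality can be
multiplied by positive $(1,1)$-forms. Put $\alpha_s=\alpha\wedge\omega^{p-s}$ for
$s\le p$.

(1) If $s\le p$, the integral is at most $\|(f^n)_*\alpha_s\|_{D'}$, and we apply
\eqref{eq:growth} to $f_*\alpha_s$. If $s>p$, then $k-s<k-p$ and we use $f^{-1}$
instead of $f$.

(2) Expand $(\omega_0+\omega_n)^{k-1}$ into terms
$\omega_0^{k-1-s}\wedge\omega_n^s$. Either $s<p$ or $k-1-s<k-p$. The statement is
symmetric in $f$ and $f^{-1}$, so it is enough to treat $s<p$. Set
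\[
   T=(f^{n-j})_*\alpha_{s+1},\qquad
   \tilde\varphi=\varphi\circ f^{-(n-2j)},\qquad
   T'=\ddc\tilde\varphi\wedge T .
\]
The function $\tilde\varphi$ is smooth and psh near $\supp T$. Hence $T'$ is a
positive closed current on $D$ of bi-dimension $(s,s)$, supported in $D_h$. A point
of $D'\cap\supp T$ has the form $f^{n-j}(z)$ with $f^j(z)\in V_{n-2j}$, so
$|\tilde\varphi|\le1$ there. Fix a cut-off function $\chi\ge0$ with compact support
in $D'$ and equal to $1$ on $D''$. By Stokes' formula and \eqref{eq:growth},
\[
   \|T'\|_{D''}\le\int\chi\,T'\wedge\omega^s
   =\int\tilde\varphi\,\ddc\chi\wedge T\wedge\omega^s
   \lesssim\|T\|_{D'}\le e^{o(n)}d^{n-j}.
\]
Using \eqref{eq:growth} again, we obtain
\[
   \int_{V_n}\ddc(\varphi\circ f^j)\wedge\omega_0^{k-1-s}\wedge\omega_n^s
   \le\|(f^j)_*T'\|_{D'}\le e^{o(n)}(\theta d)^jd^{n-j}.\qedhere
\]
\end{proof}

\subsection{Convergence to the equilibrium measure}

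Let $\iota_n:U_n\to D\times D$ be the map $z\mapsto(z,f^n(z))$. Call a smooth
$(2k-1)$-form $\beta$ on $D\times D$ \emph{admissible} if
\[
   \supp\beta\cap(D_v\times D_h)\subset D'\times D'.
\]
The support of $\iota_n^*\beta$ is then closed in $U_n$ and contained in $V_n$, so it
is compact.

\begin{lemma}\label{lem:stokes}
Fix an admissible form $\beta$. If $\varphi$ is a smooth psh function on
$U_{n-2\ell}$ with $|\varphi|\le1$ on $V_{n-2\ell}$, then
$d^{-n}\int(\varphi\circ f^\ell)\,\iota_n^*(\dd\beta)$ is exponentially small.
\end{lemma}

\begin{proof}
Put $\phi=\varphi\circ f^\ell$ and give $V_n$ the K\"ahler metric
$\sigma=\omega_0+\omega_n$, which is induced by $\iota_n$. In this metric
$\iota_n^*\beta$ is bounded independently of $n$. Since $\phi$ is psh and
$|\phi|\le1$, we have
$|\dd\phi|_\sigma^2\,\sigma^k\lesssim\ddc(e^\phi)\wedge\sigma^{k-1}$. Stokes' formula,
the Cauchy--Schwarz inequality and Lemma \ref{lem:volume} give
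\[
   \Big|\int\phi\,\iota_n^*(\dd\beta)\Big|^2
   =\Big|\int\dd\phi\wedge\iota_n^*\beta\Big|^2
   \lesssim\int_{V_n}\ddc(e^\phi)\wedge\sigma^{k-1}\int_{V_n}\sigma^k
   \le e^{o(n)}\theta^\ell d^{2n}.\qedhere
\]
\end{proof}

Fix a ball $\B\subset\C^k$, centred at $0$ and of radius at most $1$, with
$D''+\B\subset D'$. For $0\le t\le1$ define
\[
   \pi_t(z,w)=(w_M-tz_M,\ tw_N-z_N),
\]
so that $\pi_1(z,w)=w-z$. We have
\begin{equation}\label{eq:trap}
   z\in D_v,\quad w\in D_h,\quad \pi_t(z,w)\in\B
   \qquad\Longrightarrow\qquad z,w\in D'.
\end{equation}
Indeed, $(z_M,w_N)\in D''$, hence $t(z_M,w_N)\in D''$ by convexity, and so
$(w_M,z_N)\in D''+\B$.

Choose smooth radial probability measures $\Omega_M$ on $\C^p$ and $\Omega_N$ on
$\C^{k-p}$ whose product $\Omega$ has compact support in $\B$. We view them as forms
of top degree. Let $R$ and $S$ be the pull-backs of $\Omega_M$ and $\Omega_N$ to $D$;
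they are normalized. Define
\[
   \lambda_n=d^{-n}(f^n-\id)^*\Omega,\qquad
   \mu_n=d^{-n}(f^{n-q})^*R\wedge(f^q)_*S .
\]
Theorem \ref{thm:DS} shows that $\mu_n\to\mu$; for odd $n$, apply it to $d^{-1}f^*R$
and $S$.

\begin{proposition}\label{prop:lambda}
The measure $\lambda_n$ is a probability measure with compact support in $V_n$. If
$\varphi$ is a smooth psh function on $D$ with $|\varphi|\le1$, then
$\lp\lambda_n,\varphi\circ f^q\rp-\lp\mu_n,\varphi\rp$ is exponentially small.
\end{proposition}

\begin{proof}
The homotopy formula gives $\pi_1^*\Omega-\pi_0^*\Omega=\dd\beta$, where $\beta$ is
supported in the closed set $\bigcup_t\pi_t^{-1}(\supp\Omega)$. By \eqref{eq:trap},
$\beta$ is admissible and $\lambda_n$ has compact support in $V_n$. Pulling back by
$\iota_n$, we get
\[
   \lambda_n-d^{-n}(f^n)^*R\wedge S=d^{-n}\iota_n^*(\dd\beta).
\]
The right-hand side has integral $0$, and $d^{-n}(f^n)^*R\wedge S$ is a probability
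measure whose image under $f^q$ is $\mu_n$. It remains to apply Lemma
\ref{lem:stokes} to $\varphi\circ f^m$.
\end{proof}

\section{Random pseudo-orbits}\label{sec:random}

In this section we construct the shift-invariant measure $\nu_n$ and compare it with
$\lambda_n$. This is the central step of the proof.

\subsection{A ramified covering}

Points of $(\C^k)^n$ are written $x=(x_i)_{i\in\Z/n\Z}$, with the norm
$|x|=\max|x_i|$. The shift $\tau$ is given by $(\tau x)_i=x_{i+1}$. Define
\[
   G:(D_v)^n\to(\C^k)^n,\qquad G_i(x)=f(x_{i-1})-x_i,\qquad X=G^{-1}(\B^n).
\]
The map $G$ commutes with $\tau$, and $x\mapsto x_0$ is a bijection from $G^{-1}(0)$
onto $P_n$. By \eqref{eq:trap} with $t=1$, we have $X\subset(V_1)^n$.

We will also use $z=x_0$ and $b=(G_1(x),\dots,G_{n-1}(x))$ as holomorphic coordinates
on $(D_v)^n$. The point $x=x(z,b)$ is recovered from the recursion
$x_i=f(x_{i-1})-b_i$. In these coordinates,
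\[
   G=(g_b(z),b),\qquad\text{where } g_b(z)=f(x_{n-1}(z,b))-z .
\]
Note that $x(z,0)=(z,f(z),\dots,f^{n-1}(z))$ and $g_0=f^n-\id$. Through
$z\mapsto x(z,0)$, we regard $\lambda_n$ as a measure on $X$.

\begin{lemma}\label{lem:cover}
The map $G:X\to\B^n$ is a ramified covering of degree $d^n$. In particular,
$\#P_n\le d^n$.
\end{lemma}

\begin{proof}
The map is proper because $X\Subset(D_v)^n$. Its fibres are compact analytic subsets
of $\C^{kn}$, hence finite. So it is a ramified covering. For a continuous function
$\varphi$ on $X$, let $G_*\varphi(a)$ be the sum of $\varphi$ over $G^{-1}(a)$, with
multiplicities. Given $b\in\B^{n-1}$, almost every $a_0\in\B$ is a regular value of
$g_b$, and then $(a_0,b)$ is a regular value of $G$. Therefore, by change of variables,
\begin{equation}\label{eq:change}
   \int_\B G_*\varphi(\cdot,b)\,\Theta=\int\varphi(x(\cdot,b))\,g_b^*\Theta
\end{equation}
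for every smooth form $\Theta$ of top degree with compact support in $\B$. Taking
$\varphi=1$, $b=0$ and $\Theta=\Omega$, we see from Proposition \ref{prop:lambda} that
the degree is $d^n$.
\end{proof}

\subsection{Comparison of the two measures}

Define a probability measure $\nu_n$ on $X$ by
\[
   \lp\nu_n,\varphi\rp=d^{-n}\int_{\B^n}G_*\varphi(r\xi)\,\Omega^{\otimes n}(\xi).
\]
It is invariant under $\tau$ and carried by the set $\{|G|\le r\}$.

\begin{proposition}\label{prop:compare}
Fix $C>0$. Let $\varphi$ be a smooth psh function on $(D_v)^n$ which depends only on
$x_\ell,\dots,x_{n-\ell-1}$. Assume that $|\varphi|\le Cn$ and
$\|\dd\varphi\|\le e^{Cn}$ on $(V_1)^n$. Then $\lp\nu_n-\lambda_n,\varphi\rp$ is
exponentially small.
\end{proposition}

\begin{proof}
The function $G_*\varphi$ is continuous on $\B^n$ and psh outside the branch locus,
hence psh. For complex $s,t$ of modulus at most $1$, put
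\[
   I(s,t)=d^{-n}\int_{\B^n}
   G_*\varphi(s\xi_0,t\xi_1,\dots,t\xi_{n-1})\,\Omega^{\otimes n}(\xi).
\]
Then $I(r,r)=\lp\nu_n,\varphi\rp$, and $I(1,0)=\lp\lambda_n,\varphi\rp$ by
\eqref{eq:change}. The function $I$ is continuous, and it is subharmonic and radial in
each variable. So it is non-decreasing in $|s|$ and in $|t|$, and convex in $\log|s|$.
In particular \eqref{eq:sandwich} holds, and it suffices to show that $I(r,0)$ and
$I(1,r)$ are exponentially close to $I(1,0)$.

\medskip
\noindent\textit{\textbf{Step 1:} estimate of $I(r,0)$.}
Since $\log r=-n^2$, convexity gives
\[
   0\le I(1,0)-I(r,0)\le n^2\big(I(1,0)-I(e^{-1},0)\big).
\]
Let $\Omega'$ be the image of $\Omega$ under $\xi\mapsto e^{-1}\xi$. The two forms have
the same integral, so $\Omega-\Omega'=\dd\gamma$ for a smooth form $\gamma$ with compact
support in $\B$. By \eqref{eq:trap}, the form $\beta=\pi_1^*\gamma$ is admissible, and it
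does not depend on $n$. By \eqref{eq:change},
\[
   I(1,0)-I(e^{-1},0)=d^{-n}\int\varphi(x(\cdot,0))\,\iota_n^*(\dd\beta).
\]
The hypotheses on $\varphi$ show that $\varphi(x(z,0))=\varphi_0(f^\ell(z))$, where
$\varphi_0$ is smooth and psh on $U_{n-2\ell}$ and $|\varphi_0|\le Cn$ on $V_{n-2\ell}$.
Lemma \ref{lem:stokes}, applied to $\varphi_0/(Cn)$, shows that $I(1,0)-I(r,0)$ is
exponentially small.

\medskip
\noindent\textit{\textbf{Step 2:} estimate of $I(1,r)$.}
Let $\varrho$ be the density of $\Omega$. For $\Theta=\Omega$, the right-hand side of
\eqref{eq:change} is the integral in $z$ of
\[
   \varphi(x(z,b))\ \varrho(g_b(z))\ |\det(\dd g_b)_z|^2 .
\]
Since $G$ is proper, the support of this function is proper over $b\in\B^{n-1}$. Its
extension by zero is therefore smooth on $\C^k\times\B^{n-1}$. On the support, all the
points $x_i(z,b)$, including $z$, lie in $V_1$, where the first and second derivatives
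of $f$ are bounded. By the chain rule, the derivative of the function with respect to
$b$ is at most $e^{O(n)}$. So the integral \eqref{eq:change} is $e^{O(n)}$-Lipschitz in
$b$, and
\[
   |I(1,r)-I(1,0)|\le e^{O(n)}r=e^{O(n)-n^2}.\qedhere
\]
\end{proof}

\section{Hyperbolicity of pseudo-orbits}\label{sec:hyp}

We now measure the lack of hyperbolicity by a difference of two psh functions, to which
Proposition \ref{prop:compare} applies. For $x\in(D_v)^n$, put
\[
   A_j(x)=\dd f_{x_{j-1}}\circ\dots\circ\dd f_{x_0},\qquad
   \eta=A_m(x)^*\omega,\qquad \zeta=A_{2m}(x)^*\omega .
\]
Thus $\eta$ and $\zeta$ are K\"ahler forms with constant coefficients on $\C^k$. Define
numbers $J(x)\ge J_0(x)>0$ and $\psi(x)\ge0$ by
\begin{gather*}
   J\,\omega^k=(\omega+\zeta)^k+k\,\eta\wedge(\omega+\zeta)^{k-1},\qquad
   J_0\,\omega^k=\binom kp\omega^{k-p}\wedge\zeta^p,\\
   \psi=\log J-\log J_0 .
\end{gather*}
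They depend only on $x_0,\dots,x_{2m-1}$. Expanding the products, we see that $J$ and
$J_0$ are positive combinations of squared moduli of determinants formed with rows of
$\id$, $A_m(x)$ and $A_{2m}(x)$. These determinants are holomorphic in $x$, so $\log J$
and $\log J_0$ are smooth psh functions. On $(V_1)^n$ we have $\|A_j^{\pm1}\|\le L^j$.
Hence on this set both logarithms are $O(n)$, and their differentials are bounded by
$e^{O(n)}$.

\begin{lemma}\label{lem:linear}
If $\psi(x)\le1/10$, then
\begin{equation}\label{eq:three}
   3|A_m(x)v|\le|v|+|A_{2m}(x)v|\qquad\text{for all } v\in\C^k,
\end{equation}
and $A_{2m}(x)$ has $p$ singular values $>1$ and $k-p$ singular values $<1$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_k$ be the singular values, and consider the polynomial
\[
   P(t)=(\omega+t\zeta)^k/\omega^k=\prod_j(1+ts_j^2).
\]
Its coefficient of $t^p$ is $J_0$. Moreover $J=P(1)(1+\kappa)$, where $\kappa$ is the
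trace of $\eta$ with respect to $\omega+\zeta$. Since $e^{1/10}<10/9$, we have
\[
   J_0\le P(1)\le P(1)(1+\kappa)\le\tfrac{10}9J_0 .
\]
So $\kappa\le1/9$. Hence $9\eta\le\omega+\zeta$, which implies \eqref{eq:three}. Also, the
other coefficients of $P$ are positive and their sum is less than $J_0$. By Rouch\'e's
theorem, $p$ of the roots $-s_j^{-2}$ have modulus $<1$ and the others have modulus $>1$.
\end{proof}

\begin{proposition}\label{prop:psi}
The integral $\lp\nu_n,\psi\rp$ is exponentially small.
\end{proposition}

\begin{proof}
By invariance, $\lp\nu_n,\psi\rp=\lp\nu_n,\psi\circ\tau^\ell\rp$. Since
$\ell+2m\le n-\ell$, Proposition \ref{prop:compare} applies to $\log J\circ\tau^\ell$ and
to $\log J_0\circ\tau^\ell$. So it suffices to bound $\lp\lambda_n,\psi\circ\tau^\ell\rp$.

By evaluating them along true orbits, we regard $J$, $J_0$ and $\psi$ as functions on
$U_{2m}$. Then
\[
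   (J-J_0)\,\omega^k=\sum_{s\ne p}\binom ks\omega_0^{k-s}\wedge\omega_{2m}^s
   +k\,\omega_m\wedge(\omega_0+\omega_{2m})^{k-1}.
\]
Apply Lemma \ref{lem:volume} with $2m$ in place of $n$, taking in part (2) $j=m$ and
$\varphi$ a multiple of $|z|^2$. It bounds the integral of this form over $V_{2m}$ by
$e^{o(n)}\theta^md^{2m}$. The inequality $e^\psi\ge1+\psi$ gives
$\psi J\le(1+\psi)(J-J_0)$, and $\psi=O(n)$. Hence
\[
   \int_{V_{2m}}\psi J\,\omega^k\le e^{o(n)}\theta^md^n .
\]

On $V_n$ we have $\omega_0\le L^{2\ell}\omega_\ell$ and
$\omega_n\le L^{2\ell+2}\omega_{\ell+2m}$. Therefore
\[
   d^n\lambda_n=\iota_n^*\pi_1^*\Omega\lesssim(\omega_0+\omega_n)^k
   \lesssim L^{2k\ell}(f^\ell)^*(J\omega^k).
\]
Since $f^\ell$ maps $V_n$ injectively into $V_{2m}$, we conclude that
\[
   \lp\lambda_n,\psi\circ\tau^\ell\rp
   \lesssim d^{-n}L^{2k\ell}\int_{V_{2m}}\psi J\,\omega^k
   \le e^{o(n)}L^{2k\vep n}\theta^{n/3}.
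\]
This is exponentially small by \eqref{eq:eps}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Call a point $x\in X$ \emph{good} if $|G(x)|\le r$ and $\psi(\tau^ix)\le1/20$ for every
$i\in\Z/n\Z$. By Markov's inequality and the invariance of $\nu_n$,
\begin{equation}\label{eq:bad}
   \nu_n\{x\text{ is not good}\}\le20n\,\lp\nu_n,\psi\rp,
\end{equation}
which is exponentially small by Proposition \ref{prop:psi}. It remains to replace good
points by true periodic orbits.

\subsection{Closing of good pseudo-orbits}

\begin{lemma}\label{lem:closing}
Let $n$ be large enough and let $x$ be good. Then $\dd G_x$ is invertible, $G$ is injective
on the closed ball of centre $x$ and radius $2\sqrt r$, and $G$ has a zero $\hat x$ with
$|\hat x-x|\le\sqrt r$. Moreover, $\hat x_0\in SP_n$.
\end{lemma}

\begin{proof}
Let $v\in(\C^k)^n$ and $w=\dd G_x(v)$, so that $v_{i+1}=\dd f_{x_i}(v_i)-w_{i+1}$. Iterating,
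we get $|v_{i+j}-A_j(\tau^ix)v_i|\le nL^n|w|$ for $1\le j\le n$. Then \eqref{eq:three}, at the
point $\tau^ix$, yields
\[
   3|v_{i+m}|\le|v_i|+|v_{i+2m}|+4nL^n|w| .
\]
Taking the maximum over $i$ gives $|v|\le4nL^n|w|$. So $\dd G_x$ is invertible, and its inverse
has norm at most $4nL^n$.

Since $V_1\Subset D_v$, the map $G$ is defined on the ball in the statement, with first and second
derivatives bounded independently of $n$. In particular this ball lies in $X$. Recall that
$r=e^{-n^2}$. For large $n$, the map
\[
   y\mapsto y-(\dd G_x)^{-1}G(y)
\]
is thus $\frac12$-Lipschitz on the ball, and it moves $x$ by at most $4nL^nr\le\frac12\sqrt r$.
It follows that $G$ is injective on the ball, and the contraction principle provides the zero
$\hat x$.

For every $i$ we have $\psi(\tau^i\hat x)\le1/20+e^{O(n)}\sqrt r\le1/10$. So Lemma
\ref{lem:linear} applies all along the periodic orbit of $z=\hat x_0$. For a non-zero vector
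$v\in\C^k$, the numbers $h_j=|\dd f^{jm}_z(v)|$ satisfy
\[
   3h_j\le h_{j-1}+h_{j+1}\qquad\text{for all } j\in\Z .
\]
If $h_2>h_0$, then $h_2>h_1$, and by induction $h_{j+1}\ge2h_j$ for $j\ge2$. By the assertion on
singular values, $h_2>h_0$ holds for all non-zero $v$ in a subspace of dimension $p$. On the other
hand, $h_j$ grows at most polynomially as $j\to+\infty$ when $v$ is in the sum of the generalized
eigenspaces of $\dd f^n_z$ for the eigenvalues of modulus $\le1$. These two subspaces meet only at
$0$, so at least $p$ eigenvalues have modulus $>1$. In the same way, $h_0>h_2$ for all non-zero $v$
in a subspace of dimension $k-p$, and letting $j\to-\infty$ we find at least $k-p$ eigenvalues of
modulus $<1$. Hence $z\in SP_n$.
\end{proof}

\subsection{Equidistribution and speed of convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:closing}, the map $x\mapsto\hat x_0$ from the set of good points to $SP_n$ is
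well defined and locally constant. Let $\hat\nu_n$ be the image under this map of the restriction
of $\nu_n$ to the good points.

Good points have multiplicity one in their fibres under $G$. If two good points of the same fibre
have the same image, they are at distance at most $2\sqrt r$, hence equal. By the definition of
$\nu_n$, each point of $SP_n$ therefore has $\hat\nu_n$-mass at most $d^{-n}$. In particular,
\[
   \hat\nu_n\le d^{-n}\sum_{z\in Q_n}\delta_z .
\]
The right-hand side has mass at most $1$ by Lemma \ref{lem:cover}. The mass of the left-hand side
is exponentially close to $1$ by \eqref{eq:bad}. So their difference has exponentially small mass.

Let $\varphi$ be a smooth psh function on $D$ with $\|\varphi\|_{\mathcal C^1}\le1$, and write
$\approx$ for equality up to an exponentially small error. We obtain
\begin{equation}\label{eq:chain}
\begin{aligned}
   d^{-n}\sum_{z\in Q_n}\varphi(z)
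   &\approx\lp\hat\nu_n,\varphi\rp
   \approx\int\varphi(x_0)\,\dd\nu_n(x)
   =\int\varphi(x_q)\,\dd\nu_n(x)\\
   &\approx\lp\lambda_n,\varphi\circ f^q\rp
   \approx\lp\mu_n,\varphi\rp .
\end{aligned}
\end{equation}
The second relation uses \eqref{eq:bad} and $|\hat x-x|\le\sqrt r$. The third is the invariance of
$\nu_n$. The last two are Propositions \ref{prop:compare} and \ref{prop:lambda}.

A smooth function of $\mathcal C^2$-norm at most $1$ becomes psh after adding a fixed multiple of
$|z|^2$. Hence \eqref{eq:chain} holds uniformly for all such functions. Since $\mu_n\to\mu$, the
theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
In view of \eqref{eq:chain}, it is enough to show that $\lp\mu_{n+1}-\mu_n,\varphi\rp$ is
exponentially small for smooth psh $\varphi$ with $|\varphi|\le1$, and to sum over $n$. Estimates of
this kind appear in \cite[Section 4]{DNS08}; here is a direct argument.

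If $n$ is even, $\mu_{n+1}$ is obtained from $\mu_n$ by replacing $R$ with $d^{-1}f^*R$. The closed
$2p$-form $d^{-1}f^*R-R$ is supported in $K\times N$ for a compact set $K\subset M'$, and has integral
zero on each slice $M'\times\{z_N\}$. By the Poincar\'e lemma for forms with compact support along the
fibres \cite[\S6]{BT82}, it equals $\dd\gamma$ for a smooth form $\gamma$ on $D$ supported in
$M'\times N$. The form $\beta(z,w)=S(z)\wedge\gamma(w)$ is admissible, and
\[
   \lp\mu_{n+1}-\mu_n,\varphi\rp=d^{-n}\int(\varphi\circ f^q)\,\iota_n^*(\dd\beta).
\]
Lemma \ref{lem:stokes} gives the required bound. If $n$ is odd, the same argument applies to
$d^{-1}f_*S-S$.
\end{proof}

\end{document}
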